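# Optimal growth of self-avoiding walks on scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-avoiding walk grown on a finite network ends when every neighbour of its tip has been visited. Consider scale-free networks with $N$ nodes, degree distribution $P(k)\sim k^{-\gamma}$ and minimum degree $k_0$. For a walker who chooses uniformly among unvisited neighbours, the mean final length has been predicted to be a power of $N$ with exponent at most $1-1/k_0$. We determine, for every $\gamma>2$, the largest length attainable by a walker who sees the degrees of the neighbours. For $\gamma>3$, all degree-based rules give order $N^{1-1/k_0}$. For $\gamma=3$, the optimal exponent depends on the amplitude of $P(k)$. For $2<\gamma<3$, the optimal length is asymptotic to a constant times $N/(\ln N)^{(\gamma-1)/(3-\gamma)}$. The constant solves a variational problem and has a closed form for $\gamma\le5/2$. In the last regime, the rule of moving to the best-connected neighbour attains the optimal order, but a strictly smaller constant. All results are proved for uniformly random simple graphs with given degrees.

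## I. INTRODUCTION

Many social and technological networks have degrees distributed as a power law, often with an exponent between 2 and 3 [1]. A message travelling through such a network is usually forwarded with local information only. If it may not return to a node, its path is a self-avoiding walk (SAW), and sooner or later it reaches a node with no exit. The number $L$ of steps made by then is the attrition length.

In the kinetic growth walk [2], each step goes to a uniformly chosen unvisited neighbour. Herrero [3,4] studied this walk on uncorrelated networks. An approximate count of blocking nodes, supported by simulations, led him to

$$\langle L\rangle\sim\left(N/\langle k^2\rangle\right)^{1-1/k_0}.\tag{1}$$

Later work treated Erdős–Rényi networks [5] and walks with resetting [6]. If backtracking is allowed, depth-first search finds paths of linear length in supercritical networks with finite $\langle k^2\rangle$ [7].

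Herrero observed that nodes of low degree limit the walk, so that a useful strategy needs further conditions. He pointed to the preference for high degrees introduced by Adamic *et al.* [8], who argued that such a walker climbs to the hubs and then moves down the degree sequence. This and related strategies have been studied through their search times [8–10]. To our knowledge, their attrition length has not been determined, and no limit is known on what a better strategy could achieve.

Here we optimize $\langle L\rangle$ over growth rules. A *local rule* may use the node degrees and all links attached to visited nodes. A *degree rule* is a local rule that always gives equal probabilities to unvisited neighbours of equal degree. Examples are the uniform rule of Ref. [3], any bias $k^a$, and the *maximum-degree rule*, with ties broken at random. Let $L^*$ be the supremum of $\langle L\rangle$ over degree rules. We write $P(k)\simeq Ak^{-\gamma}$, where $\simeq$ means that the ratio tends to 1, and put

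$$s=\gamma-2,\qquad B=\frac{A}{s\langle k\rangle}.$$

We prove three results.

**For $\gamma>3$**, there are constants $c,C>0$ such that every degree rule satisfies

$$cN^{1-1/k_0}\le\langle L\rangle\le CN^{1-1/k_0}.\tag{2}$$

**For $\gamma=3$**, let $\theta=\min\{t\ge k_0-1:\Gamma(1+t)\ge B^t\}$. Then

$$L^*=N^{\alpha+o(1)},\qquad \alpha=1-\frac{2}{\theta+k_0+1}.\tag{3}$$

The maximum-degree rule attains this exponent if $\theta>k_0-1$. Otherwise the uniform rule does.

**For $2<\gamma<3$**, put

$$b=\frac{\gamma-1}{3-\gamma},\qquad T=\frac{A}{\gamma-1}\,N\left(\frac{B}{\ln N}\right)^{b},\qquad J_0=\frac{s^{-s/(1-s)}}{1-s}.\tag{4}$$

Then

$$L^*\simeq\Lambda T,\tag{5}$$

and no local rule does better. For the maximum-degree rule, $L/T\to J^b$ in probability and in mean. The constants $\Lambda$ and $J>0$, defined in Sec. VI, depend only on $\gamma$ and satisfy

$$(1+J)^b\le\Lambda\le J_0^{\,b},\qquad\text{with }\Lambda=J_0^{\,b}\text{ for }\gamma\le5/2.\tag{6}$$

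Section II specifies the networks and the way we expose them. Section III collects estimates valid for all $\gamma$. The three regimes are treated in Secs. IV, V and VI, and conclusions are given in Sec. VII.

## II. DEFINITIONS AND METHOD

Fix $\gamma>2$, $k_0\ge2$, and a distribution $P(k)\simeq Ak^{-\gamma}$ that is positive exactly for $k\ge k_0$. The numbers $N_k$ of nodes of degree $k$ vanish for $k<k_0$ and satisfy

$$N_k\simeq NP(k)\ \text{ uniformly for }k_0\le k\le N^{1/(\gamma+1)},\qquad \sum_{j\ge k}N_j\le CNk^{1-\gamma}\ \text{ for all }k.\tag{7}$$

This allows both the cutoff $N^{1/\gamma}$ and the natural cutoff $N^{1/(\gamma-1)}$. The network is uniform among the simple graphs with these degrees $d_u$, and the walk starts at a uniform node. Averages are over the network and the walk.

Constants $c,C>0$ may change from line to line, but never depend on $N$ or on the rule. The symbol $k_1$ denotes a sufficiently large constant degree.

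Let $M=\sum_ud_u\simeq\langle k\rangle N$, and let $\Delta\le CN^{1/(1+s)}$ be the largest degree. By Eq. (7), the $i$th largest degree is at most $C(N/i)^{1/(1+s)}$. Hence

$$\text{any $n$ nodes have total degree at most }CN(n/N)^{s/(1+s)}.\tag{8}$$

Also,

$$\sum_{u:\,d_u\ge j}d_u\le CMj^{-s}\quad(j>0),\qquad \sum_{u:\,d_u\ge j}d_u\simeq BMj^{-s}\quad\left(1\ll j\le \frac{N^{1/(\gamma+1)}}{\ln N}\right).\tag{9}$$

We expose the network along the walk. At time $n$ the walker is at a node $v_n$ of degree $D_n$. Its unrevealed, or *free*, links are revealed one at a time in random order, and each *hits* the node at its other end. The walker then chooses one of the nodes just hit. Let $r_u$ be the current number of free links of $u$. The walk stops when it enters a node with no free link.

We follow the process only up to $n_*=N/\ln N$. By Eq. (8), at most $pM$ links are revealed, where $p=C(\ln N)^{-s/(1+s)}\to0$.

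An event holds *with high probability* (w.h.p.) if its probability tends to 1. It holds *with overwhelming probability* (w.o.p.) if its complement has probability smaller than every power of $N$. An upper bound on $L$ that holds w.o.p. also bounds $\langle L\rangle$, since $L<N$.

Successive trials are compared with binomial variables. We use Chernoff's bounds, in particular the following one. If $m$ trials each succeed with conditional probability at most $\pi$, then

$$\Pr(\text{at least $j$ successes})\le(em\pi/j)^j.\tag{10}$$

Once a property has been shown to hold w.o.p. (or w.h.p., when $L$ is bounded from below), we halt the process at its first failure. In lower bounds on the probability of stopping, such a halt counts as stopping, and so does reaching $n_*$.

## III. GENERAL PROPERTIES OF GROWING WALKS

### A. Where a link leads

Let $v=v_n$, and let $u$ be an unvisited node not yet hit from $v$. Conditionally on everything revealed, we claim that

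$$\Pr(\text{the next link hits }u)\le(1+o(1))\frac{r_u}{M},\quad\text{with asymptotic equality if }d_u\Delta=o(N).\tag{11}$$

We use the switching of Refs. [11,12], and give the count because the number of known links is unbounded. Delete $v_0,\dots,v_{n-1}$. What remains is a uniform simple graph with known degrees, conditioned to contain the revealed links of $v$. Its total degree is $R\simeq M$.

In a graph containing $uv$, choose oriented links $(x,x')$ and $(y,y')$. Replace $uv,xx',yy'$ by $vx,uy,x'y'$. The six nodes must be distinct, except that $x=y$ is allowed, and the three new links must be absent. By Eq. (8), the neighbours of any node have total degree $o(N)$. There are therefore $(1-o(1))R^2$ valid choices.

To reverse the operation, choose a free link $vx$, a link $uy$, and an oriented link $(x',y')$ that avoids $u,v,x,y$, with $xx'$ and $yy'$ absent. There are $(1-o(1))r_vr_uR$ choices.

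Thus $uv$ is present with probability $(1+o(1))r_ur_v/(R+r_ur_v)$. If present, it is revealed next with probability $1/r_v$. This proves Eq. (11).

By Eqs. (10) and (11), a node of degree $d$ receives at least $\delta d$ hits with probability at most $(2ep/\delta)^{\delta d}$. Take $\delta=(\ln\ln N)^{-1/2}$. Then, w.o.p.,

$$\text{every node of degree }d\ge\ln N\text{ receives only }o(d)\text{ hits}.\tag{12}$$

### B. Dead ends

A *dead end* is an unvisited node with $r_u=1$. These are the blocking nodes of Ref. [3]. A walker might prevent their formation by visiting nodes that have already been hit, so we need a bound that is valid for every rule.

Put $g=k_0-1$ for a degree rule, and $g=2^{k_0-1}-1$ for a general local rule. Let $q\le1$ satisfy $qN\gg\Delta$ and $Nq^g\ge N^\epsilon$ for some fixed $\epsilon>0$. We show that, w.o.p., once $qN$ links have been revealed,

$$\text{there are always at least }cNq^g\text{ dead ends of degree }k_0.\tag{13}$$

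Divide the beginning of the walk into $k_0-1$ stages of whole steps. Each stage reveals between $qN/k_0$ and $qN/k_0+\Delta$ links.

Group the free links of each current node into pairs. A node with $r\ge2$ free links supplies at least $r/3$ pairs. A node with one free link is followed, with probability at least $c$, by a previously unhit node of degree $k_0+1$, which supplies a pair. Hence each stage contains at least $cqN$ pairs, w.o.p.

Suppose that stage $i$ begins with a set of marked nodes of degree $k_0$, each marked when it had $i-1$ hits. Suppose also that at least $w_{i-1}N$ of them remain without further hits at all times before $n_*$. For $i=1$ this holds with $w_0=c$, since only $o(N)$ links are revealed.

*General rule.* With probability at least $cw_{i-1}^2$, both links of a pair hit such marked nodes. Only one node is entered per step. Each successful pair therefore leaves behind an unvisited node with $i$ hits.

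*Degree rule.* With probability at least $cw_{i-1}$, the first link hits such a marked node and the second hits a previously unhit node of degree $k_0$. If a step has $j\ge2$ successful pairs, at least $j/2$ of these marked nodes are left behind. If it has just one, the marked node is left behind with probability at least $1/2$, because the two nodes have equal degree.

W.o.p., the stage thus leaves behind $2w_iN$ nodes with $i$ hits, where $w_i=cqw_{i-1}^2$ in the first case and $w_i=cqw_{i-1}$ in the second. Mark them as they appear. Each later link hits one of them with probability at most $Cw_i$, and there are at most $pM$ links. By Eq. (10), w.o.p. at most $w_iN$ of them are hit again. Induction up to $i=k_0-1$ proves Eq. (13).

Suppose now that there are $\beta N$ dead ends of degree $k_0$ and that $D_n\le k_1$. Then

$$\Pr(\text{the next node is a dead end})\ge\begin{cases}c\beta&\text{for a degree rule},\\(c\beta)^{k_1}&\text{for a local rule}.\end{cases}\tag{14}$$

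For the first bound, let one link hit a dead end and all others hit nodes of degree $k_0$. For the second, let all links hit dead ends.

In the opposite direction, the walk can stop at $u$ only if $u$ has been hit $d_u$ times. Among the first $m\le M/2$ revealed links, this has probability at most $\binom m{d_u}d_u!\,(2/M)^{d_u}\le(2m/M)^{k_0}$. Markov's inequality for the number of revealed links then gives

$$\Pr(L\le n)\le\frac1m\sum_{i<n}\langle D_i\rangle+N\left(\frac{2m}{M}\right)^{k_0}.\tag{15}$$

Here and below, $D_i=0$ after the walk has stopped.

### C. Forced descents

At a node of degree $j>k_1$, all free links hit nodes of degree below $j/2$ with probability at least $(1-Cj^{-s})^j\ge\exp(-Cj^{1-s})$. The walker then has to descend, whatever the rule. Iterating, from a degree at most $k$, within $O(\ln k)$ steps,

$$\Pr(\text{the walk reaches a degree}\le k_1\text{ or stops})\ge\begin{cases}\exp(-Ck^{1-s}),&s<1,\\k^{-C},&s\ge1.\end{cases}\tag{16}$$

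This already separates $\gamma<3$ from $\gamma\ge3$. A walk of $N^{1-\epsilon}$ steps spends most of its time on degrees below $N^\epsilon$, by Eq. (7). Apply Eq. (13) with $q=N^{-2\epsilon}$. For $\gamma\ge3$, Eqs. (14) and (16) make each such visit fatal within $O(\ln N)$ steps with probability at least $N^{-C\epsilon}$, where $C$ does not depend on $\epsilon$. So, for small $\epsilon$, every local rule has $L\le N^{1-\epsilon}$ w.o.p.

The uniform rule obeys the same bound for all $\gamma>2$. At such a node, it finds and chooses a dead end with probability at least $N^{-C\epsilon}$.

## IV. ATTRITION LENGTH FOR $\gamma>3$

Put $\ell=N^{1-1/k_0}$. By Eqs. (9) and (11), every rule satisfies $\Pr(D_{n+1}\ge j\mid\text{past})\le CD_nj^{-s}$. Since $s>1$, summing over $j$ gives

$$\langle D_{n+1}\mid\text{past}\rangle\le CD_n^{1/s}\le\tfrac12D_n+C.\tag{17}$$

Thus $\langle D_n\rangle\le C$. Equation (15), with $n=t\ell$ and $m=\sqrt t\,\ell$, yields $\Pr(L\le t\ell)\le C\sqrt t$ for $t\le1$. This proves the lower bound in Eq. (2), even for all local rules.

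For the upper bound, take a degree rule and $q=N^{-1/k_0}$, so that $qN=\ell\gg\Delta$. After $\ell$ steps, Eq. (13) provides $cN/\ell$ dead ends.

Consider any later block of $\ell$ steps, and let $\pi$ be the conditional probability of stopping in it. By Eq. (17), after the first $\log_2N$ steps of the block we have $\Pr(D_n>k_1)\le1/4$. So, at each of at least $\ell/2$ times, the walker is still moving and has degree at most $k_1$ with probability at least $3/4-\pi$. Equation (14) gives

$$\pi\ge\frac\ell2\left(\frac34-\pi\right)\frac c\ell ,$$

and hence $\pi\ge c$.

It follows that $\Pr(L>t\ell)\le Ce^{-ct}$ for $t\ell<n_*$, up to a term smaller than every power of $N$. This completes the proof of Eq. (2).

## V. ATTRITION LENGTH FOR $\gamma=3$

The best-connected neighbour of a node of large degree $D$ now has degree close to $BD/E$, where $E$ is exponential with mean 1. The logarithm of the degree can therefore be compared with a random walk. The equation $\langle(E/B)^\theta\rangle=1$ is the usual one for the tail exponent of such multiplicative processes [13].

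We use that $\Gamma(1+t)^{1/t}=\langle E^t\rangle^{1/t}$ increases strictly to infinity. Note also that $\alpha\ge1-1/k_0\ge1/2$.

### A. Upper bound

Fix $t>\theta$, and choose $B'>B$ with $\Gamma(1+t)>B'^{\,t}$. For $k_1\le j\le N^{1/4}/\ln N$, Eqs. (9) and (11) show that all free links hit degrees below $j$ with probability at least

$$e^{-B'D_n/j}=\Pr(B'D_n/E<j).$$

We can thus couple the walk with independent exponential variables so that $D_{n+1}\le\max(k_1,B'D_n/E_n)$ whenever $B'D_n/E_n$ is below $N^{1/4}/\ln N$.

Let $S_m$ be a sum of $m$ independent copies of $X=\ln(E/B')$. The function $\psi(z)=\ln\langle e^{zX}\rangle$ is convex, with $\psi(0)=0<\psi(t)$. Hence $x=\psi'(t)>0$. By Cramér's theorem [14],

$$\Pr(S_m\ge mx)=\exp\{-m[tx-\psi(t)+o(1)]\}.$$

For suitable fixed $m$ and $h$, the event $\{S_m\ge mx,\ \min_{i\le m}S_i\ge-h\}$ therefore has probability at least $e^{-tmx}$. Repeat this event $\lceil\ln k/(mx)\rceil$ times. For $k\le N^{1/4}/\ln^2N$, we obtain

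$$\Pr(\text{from a degree}\le k,\text{ the walk reaches a degree}\le k_1\text{ or stops in }O(\ln N)\text{ steps})\ge ck^{-t}.\tag{18}$$

Let $n=N^{\alpha+\epsilon}$, with $\epsilon$ small. If $L\ge n$, some dyadic class of degrees $[k,2k)$ is visited at least $n'=n/\log_2N$ times. Equation (7) requires $k\le C(N/n')^{1/2}\le N^{1/4-\epsilon/3}$.

Fix such a class. By Eq. (12), its first $n'/2$ visits reveal at least $qN$ links, where $q=n'k/(4N\ln N)$. This $q$ satisfies the conditions of Eq. (13). For a degree rule, Eqs. (13), (14) and (18) make each later visit fatal within $O(\ln N)$ steps with probability at least $ck^{-t}q^{k_0-1}$.

There are at least $cn'/\ln N$ disjoint trials of this kind. Up to logarithmic factors, their number times their success probability is at least

$$n\left(\frac{nk}{N}\right)^{k_0-1}k^{-t}\ \ge\ N\left(\frac nN\right)^{(t+k_0+1)/2}.$$

Here we used $t>k_0-1$ and the bound on $k$. For $t$ close to $\theta$, the right side exceeds $N^\epsilon$. Summing over the dyadic classes, we find $L<N^{\alpha+\epsilon}$ w.o.p.

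### B. Lower bound

If $\theta=k_0-1$, then $\alpha=1-1/k_0$. The uniform rule has $\langle D_i\rangle\le C\ln N$, by Eqs. (9) and (11). Equation (15), with $m=N^{\alpha-\epsilon/2}$, gives $L>N^{\alpha-\epsilon}$ w.h.p.

Now let $\theta>k_0-1$, so that $\Gamma(1+\theta)=B^\theta$, and use the maximum-degree rule. Put

$$k_c=N^{1/(\theta+k_0+1)},\qquad n=N^{\alpha-\epsilon}=N^{1-\epsilon}/k_c^2 .$$

The exponent of $k_c$ is below $1/4$. By Eq. (8), the first $n$ nodes have total degree at most $qM$, with $q=CN^{-\epsilon/2}/k_c$.

Fix $0<t<\theta$. Choose $\delta>0$ so small that $B'=(1-\delta)^2B$ satisfies $\Gamma(1+t)<B'^{\,t}$. For large $k_1$, two properties hold w.h.p. up to time $n$:

1. No node of degree $d\ge k_1$ receives $\delta d$ hits. This follows from Eq. (10), since $q$ is at most a negative power of $N$. In particular, all dead ends have degree below $k_1$.
2. At most $Nq^{k_0-1}\ln N$ dead ends are ever formed. Indeed, a node of degree $d$ receives $d-1$ hits with probability at most $d(2q)^{d-1}$, and Markov's inequality applies.

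Only $o(M/k_c)$ link ends are used. For $k_1\le j\le k_c$, each free link therefore hits a degree at least $j$ with probability at least $(1-\delta)B/j$, as long as no earlier link of the same node has done so.

Define $\bar D_i=\min\{\max(D_i,k_1),k_c\}$ and $V_i=\bar D_i^{-t}$, with $V_i=0$ once the walk stops. If $D_i\ge k_1$, then $\Pr(\bar D_{i+1}<j\mid\text{past})\le e^{-B'\bar D_i/j}$ for $j\le k_c$. Hence

$$\langle V_{i+1}\mid\text{past}\rangle\le k_c^{-t}+\Gamma(1+t)B'^{-t}\,V_i .$$

If $D_i<k_1$, then $V_i$ has its largest possible value, and $D_{i+1}\ge2k_1$ with probability at least $c$. In both cases the conditional mean of $V_{i+1}$ is at most $(1-c)V_i+k_c^{-t}$. Therefore

$$\sum_{i<n}\langle V_i\rangle\le C(1+nk_c^{-t}).$$

To enter a dead end, the walker needs one link to hit it and all other links to hit degrees below $k_1$. With $r$ free links, this has probability at most

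$$Cr(1-c)^{r-1}q^{k_0-1}\ln N\le CV_i\,q^{k_0-1}\ln N .$$

Summing over $i$ gives

$$\Pr(L\le n)\le o(1)+CN^{-\epsilon}k_c^{\theta-t}\ln N ,$$

which tends to zero for $t$ close to $\theta$. This proves Eq. (3).

As an example, take $P(k)=Ak^{-3}$ for $k\ge3$, a case simulated in Ref. [3]. Then $B=1/\sum_{k\ge3}k^{-2}\approx2.53$, which lies between $24^{1/4}$ and $120^{1/5}$. So $4<\theta<5$ and $3/4<\alpha<7/9$, compared with the exponent $2/3$ in Eq. (1).

## VI. ATTRITION LENGTH FOR $2<\gamma<3$

### A. Cost of a descent

By Eq. (16), the degrees that matter are those with $k^{1-s}$ of order $\ln N$. Define $K$ by

$$BK^{1-s}=\ln N .$$

Give a node of degree $k$ the *mass* $kK/(M\ln N)$. Asymptotically, the nodes of degree at least $xK$ have total mass $x^{-s}$ and number $Tx^{-1-s}$. A node of degree $xK$ has mass $\simeq sx/[(1+s)T]$. We write $d\nu=sx^{-1-s}dx$ for the limiting mass distribution.

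Let $a_n(x)\le Cx^{-s}$ be the mass of the unvisited nodes of degree at least $xK$ at time $n$. Fix $\eta>0$. If $D_n\le yK$ and $x\ge\eta$, Eq. (11) gives

$$\Pr(\text{no unvisited neighbour has degree}\ge xK)\ge N^{-(1+o(1))\,y\,a_n(x)}.\tag{19}$$

Conversely, let $y\ge\eta$ be fixed and $D_n\ge yK$. If the unvisited nodes with degree in an interval $KI$, where $I\subset[\eta,\infty)$, have mass $\mu$, then

$$\Pr(\text{no unvisited neighbour has degree in }KI)\le N^{-y(\mu-o(1))}.\tag{20}$$

To obtain this, discard the nodes of degree above $K^2$, which have mass $o(1)$, and use Eqs. (11) and (12).

For a nonincreasing function $a\ge0$, we accordingly define the cost of descending from $y$ as

$$\Phi(y;a)=\inf\Big\{\sum_{i\ge0}x_i\,a(x_{i+1}):\ y=x_0>x_1>x_2>\cdots\to0\Big\}.\tag{21}$$

It is nondecreasing in $a$. It is also nondecreasing in $y$, since a descent can be joined part of the way down.

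When nothing has been visited,

$$\Phi(y;x^{-s})=J_0\,y^{1-s}.\tag{22}$$

Indeed, $z^{-s}+J_0z^{1-s}\ge J_0$ for all $z>0$, with equality at $z=\zeta:=s^{1/(1-s)}$. Thus $x_ix_{i+1}^{-s}\ge J_0(x_i^{1-s}-x_{i+1}^{1-s})$. The sum telescopes, and $x_i=y\zeta^i$ gives equality.

We also need a semicontinuity property. If $a^{(N)}(x)\le Cx^{-s}$ and $\limsup_N a^{(N)}\le a$ pointwise, then

$$\limsup_N\Phi(y;a^{(N)})\le\Phi(y;a).\tag{23}$$

To see this, follow a nearly optimal sequence for $a$ until it falls below a small $\eta$. Then finish geometrically, at cost at most $C\eta^{1-s}$.

We can now define the two constants. The first is

$$J=\Phi\big(1;(x^{-s}-1)_+\big).\tag{24}$$

The step that crosses $1/2$ shows that $J\ge(2^s-1)/2>0$.

For the second, a *plan* is a measurable function $f:(0,\infty)\to[0,1]$. It represents the fraction of the nodes of degree $zK$ that are to be visited. Its size, and the profile left once it has been carried out up to $y$, are

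$$|f|=(1+s)\int_0^\infty f(z)z^{-2-s}dz,\qquad a_{f,y}(x)=x^{-s}-\int_x^{\max(x,y)}f\,d\nu .$$

Call $f$ *admissible* if $\Phi(y;a_{f,y})\ge1$ whenever $\int_0^yf(z)\,dz>0$. Then

$$\Lambda=\sup\{|f|:\ f\text{ admissible}\}.\tag{25}$$

Replacing $f(z)$ by $f(z/\lambda)$ multiplies the corresponding costs by $\lambda^{1-s}$ and the size by $\lambda^{-1-s}$. By Eq. (22), an admissible plan vanishes almost everywhere below $\kappa_0=J_0^{-1/(1-s)}$. Hence $\Lambda\le\kappa_0^{-1-s}=J_0^{\,b}$.

### B. Upper bound for every local rule

Fix $0<\delta<1$. Call a time $n$ *critical* if $D_n\le K^2$ and $\Phi(D_n/K;a_n)\le1-\delta$. We first show that, for some $\epsilon>0$, w.o.p.

$$\text{there are at most }N^{1-\epsilon}=o(T)\text{ critical times}.\tag{26}$$

At a critical time, choose a sequence $(x_i)$ of cost at most $1-\delta/2$. Cut it at its first term not exceeding a small constant $\eta$, and replace that term by $\eta$. While the current degree exceeds $\eta K$, let $i$ be the last index for which it is at most $x_iK$. Require that no unvisited neighbour have degree at least $x_{i+1}K$.

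The degree then decreases at every step, and no index is used twice. Since $a_n$ decreases with time, Eq. (19) shows that this descent has probability at least $N^{-(1+o(1))(1-\delta/2)}$.

From a degree at most $\eta K$, apply Eqs. (16), (14) and (13), with $q=N^{-2\epsilon}$. After time $N^{1-2\epsilon}$, they stop the walk with probability at least $N^{-C\eta^{1-s}-C\epsilon}$. Here $C$ does not depend on $\eta$ or $\epsilon$.

For small $\eta$ and $\epsilon\le\delta/8$, each such critical time is therefore fatal within $2K^2$ steps with probability at least $N^{-1+\delta/4}$. A total of $N^{1-\epsilon}$ critical times would supply $N^{1-\epsilon}/(4K^2)$ disjoint trials. W.o.p. one of them succeeds, which proves Eq. (26).

The rest is deterministic. Let $\lambda>\Lambda$, and choose $\delta$ with $(1-\delta)^b\lambda>\Lambda$. Suppose that, for infinitely many $N$, some walk makes $\lambda T$ steps with only $o(T)$ critical times.

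Along a subsequence, the mass distribution of its first $\lambda T$ nodes converges to $f\,d\nu$ for a plan $f$. For small $\eta$, all visits to degrees below $\eta K$ are critical, by Eq. (22). Degrees above $YK$ account for at most $CTY^{-1-s}$ nodes. No part of the count is therefore lost at zero or infinity, and $|f|=\lambda$.

Take $y$ with $\int_0^yf>0$. At least $cT$ of the visits are to degrees below $yK$. Let $n$ be the last noncritical one. The later visits to these degrees are all critical, so they have total mass $o(1)$. Consequently $\limsup a_n\le a_{f,y}$.

On the other hand, $\Phi(y;a_n)>1-\delta$, because $n$ is not critical. Equation (23) gives $\Phi(y;a_{f,y})\ge1-\delta$. Rescaling $f$ now produces an admissible plan of size $(1-\delta)^b\lambda>\Lambda$, a contradiction.

Thus $L\le\lambda T$ w.o.p., uniformly over local rules.

### C. A rule that attains the bound

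We build the rule from *phases*. A phase has a target interval $I=[y,y')$, with $y'\le\infty$. The walker moves to an unvisited neighbour with degree in $KI$ if there is one. Otherwise it moves to an unvisited neighbour of largest degree, and we call this move a *miss*.

Fix $\rho>1$, and call the numbers $y\rho^j$, $j\in\mathbb Z$, mesh points. Let $a(x)\le x^{-s}$ be a profile with $\Phi(\rho y;a)>\rho$. Choose a mesh point $\eta<\min(y,1)$ so small that

$$\Phi(\rho y;a)-J_0\eta^{1-s}>\rho.\tag{27}$$

Suppose that the phase starts at a degree at least $\eta K$, and that the following hold while it lasts:

* **(i)** The unvisited target mass exceeds a positive constant.
* **(ii)** At each mesh point $x$, the sum of $a_n(x)$ and the mass entered through misses in this phase is at least $a(x)-o(1)$.

We claim that, w.h.p., the degree stays at least $\eta K$ throughout the phase, and the misses have total mass $o(1)$. In particular, by Eq. (12), the walk does not stop.

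Call a move to a degree below $\eta K$ a *failure*. Before a failure, (i) and Eq. (20) bound the probability of a miss by $N^{-c}$ at each step, where we may take $c<1/2$. Hence, w.h.p.:

* the first move is not a miss;
* there are no $m$ consecutive misses, for a fixed $m>2/c$;
* there are at most $N^{1-c}$ misses, whose mass is $o(1)$ by Eq. (8).

A failure must then end a run of fewer than $m$ misses that starts at a target node. We record the successive minima of this run. Put $x_0=\rho y$. Given $x_i>\eta$, wait until the degree first falls below $x_iK/\rho$. Let $x_{i+1}$ be the least mesh point, not below $\eta$, for which $x_{i+1}K$ exceeds the new degree. This produces a decreasing sequence that ends at $\eta$.

Just before each of these moves, the degree was at least $x_iK/\rho$. Since the move was a miss, no unvisited neighbour had degree at least $x_{i+1}K$. By (ii) and Eq. (20), a prescribed sequence, with prescribed times, has probability at most

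$$N^{-\rho^{-1}\sum_ix_ia(x_{i+1})+o(1)}.$$

The sequence can be continued from $\eta$ to zero at cost at most $J_0\eta^{1-s}$. By Eq. (27), the probability is therefore at most $N^{-1-c'}$ for some $c'>0$. There are boundedly many patterns for each of at most $N$ starting times. This proves the claim.

The first phase can be started from the random initial node. While the degrees are below $\eta K$, at most $K^2$ links are revealed in $K$ steps. W.h.p. no node of such small degree is hit twice, so the walk cannot stop, because $k_0\ge2$. At each step, the first link hits the target with probability at least $c\ln N/K$. Thus w.h.p. a degree at least $\eta K$ is reached within $K$ steps, using mass $o(1)$.

Now take an admissible plan and rescale it so that its costs are at least $\rho^2$. This divides its size by $\rho^{2b}$. Set it to zero above a large power $Y$ of $\rho$, and call the result $f$.

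Consider the finitely many windows $I=[y,\rho y)$, with $y$ a power of $\rho$, on which $\int_If>0$. Run one phase for each, **in increasing order of degree**. End a phase when the visited mass in its window reaches $(1-\epsilon)\int_If\,d\nu$. Make all remaining choices uniformly, so that this is a degree rule.

By induction over the phases, (i) and (ii) hold with $a=a_{f,\rho y}$. A phase takes $O(T)=o(n_*)$ steps. Hence w.h.p. all phases are completed. Converting mass to number within each window gives

$$L\ge\big[(1-\epsilon)\rho^{-1}|f|-o(1)\big]\,T .$$

Letting $\rho\to1$, $\epsilon\to0$ and $Y\to\infty$, and optimizing over plans, proves Eq. (5).

### D. The maximum-degree rule

Put $\kappa=J^{-1/(1-s)}$. By scaling,

$$\Phi\big(y;(x^{-s}-y^{-s})_+\big)=Jy^{1-s}.$$

For $y>\kappa$, view the walk as a single phase with target $[y,\infty)$, lasting while $a_n(y)>\epsilon$. Conditions (i) and (ii) hold with $a(x)=(x^{-s}-y^{-s})_+$. For $\rho$ close to 1 we have $\Phi(\rho y;a)>\rho$. So w.h.p. the phase is completed, and $L\ge(y^{-1-s}-C\epsilon)T$.

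For $y<\kappa$, we show that w.o.p. only $o(T)$ visits are made to degrees below $yK$.

While $a_n(y)>\epsilon$, consider a move to such a degree. Either it starts from a degree below $\eta K$, which is a critical time for small $\eta$, or it has conditional probability at most $N^{-c}$, by Eq. (20). Both kinds of move occur $o(T)$ times.

Once $a_n(y)\le\epsilon$, we have $a_n(x)\le(x^{-s}-y^{-s})_++\epsilon+o(1)$. Since $Jy^{1-s}<1$, Eq. (23) shows that all later visits to degrees below $yK$ are critical, if $\epsilon$ and $\delta$ are small. By Eq. (26), these also number $o(T)$.

Thus $L\le(y^{-1-s}+o(1))T$ w.o.p. Letting $y\to\kappa$ from both sides gives $L/T\to\kappa^{-1-s}=J^b$, in probability and in mean.

### E. Value of the constant

Consider the plan $f=\mathbf 1_{[z,\infty)}$, of size $z^{-1-s}$. For $y>z$ and $x\le y$,

$$a_{f,y}(x)=y^{-s}+(x^{-s}-z^{-s})_+ .\tag{28}$$

The constant term adds at least $y^{1-s}$ to the cost of the first step. Hence $\Phi(y;a_{f,y})\ge(1+J)z^{1-s}$. Choosing $z$ so that the right side equals 1 gives $\Lambda\ge(1+J)^b$. In particular, the maximum-degree rule is strictly suboptimal for every $2<\gamma<3$.

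Equation (28) also gives $a_{f,y}(x)\ge(z/y)^sx^{-s}$ for $x\le y$. By Eq. (22),

$$\Phi(y;a_{f,y})\ge J_0z^{1-s}(y/z)^{1-2s}.$$

For $s\le1/2$, the plan with $z=\kappa_0$ is therefore admissible, and $\Lambda=J_0^{\,b}$. This completes the proof of Eq. (6).

At $\gamma=5/2$, for example, $J_0=4$, $b=3$ and $\Lambda=64$. The geometric sequence in Eq. (24) gives $J\le J_0-1/(1-\zeta)=8/3$. The optimal walk is then asymptotically at least $27/8$ times longer than the maximum-degree walk.

The closed form does not extend to all $\gamma<3$. For $z=\kappa_0$ and $y=10\kappa_0$, the sequence $y,\kappa_0,\zeta\kappa_0,\zeta^2\kappa_0,\dots$ costs

$$1+\kappa_0^{1-s}\left[10^{1-s}-\frac{1-10^{-s}}{1-\zeta}\right].$$

The bracket is negative for $s$ near 1, where $\zeta\to1/e$. The plan is then not admissible. By Eq. (23), it is not a limit of admissible plans either, so $\Lambda<J_0^{\,b}$.

## VII. CONCLUSIONS

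We have found the largest attrition length that a degree-based walker can reach on a scale-free network. For $\gamma>3$, the exponent $1-1/k_0$ predicted for the uniform walk holds for every degree rule. At $\gamma=3$ it can be exceeded, and the optimal exponent varies continuously with the amplitude of the degree distribution.

For $2<\gamma<3$, the length is no longer limited to a power of $N$ below one. It is $N$ divided by a power of $\ln N$, and the minimum degree enters only through the prefactor. The walk ends through a rare sequence of forced steps from degrees of order $(\ln N)^{1/(3-\gamma)}$ down to a dead end. Visiting hubs first makes this descent more likely, which is why an optimal walker saves them for later.

Equation (1) makes networks with smaller $\gamma$ harder to explore. With degree information, it is precisely those with $\gamma<3$ that allow almost linear walks.

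These results are asymptotic, and we have not estimated how fast the limits are approached. For $5/2<\gamma<3$, the constant $\Lambda$ is given by Eq. (25) and bounded by Eq. (6), but we have no closed form. For $\gamma\ge3$, local rules that distinguish between neighbours of equal degree are still confined to $N^{1-\epsilon}$ steps, but we have not determined their best exponent.
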